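# A Short Proof that Finding Threshold Budgets in Discrete-Bidding Games is in NP and coNP

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph game is played by two opponents who steer a token along the edges of a graph. In a *discrete-bidding game*, each move is auctioned: the players hold integer budgets, bid simultaneously, and the winner pays the loser and moves. The *threshold budget* of a vertex is the least budget with which Player 1 wins from it. Avni and Sadhukhan proved that for parity objectives, and more generally frugal-parity objectives, finding threshold budgets is in NP and coNP even when budgets are written in binary. Their proof derives bids from an average property of the thresholds, which they establish by a nested fixed-point algorithm.

We give a short proof that needs neither the average property nor any formula for the bids. A certificate records what a memoryless winning strategy does at the least winning budgets, and is checked by inspecting the cycles of a graph with at most $2|V|$ vertices. The only result we use without proof is memoryless determinacy of turn-based parity games.

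## 1 Introduction

In a two-player *graph game*, a token travels along the edges of a finite graph, and its path decides who wins. A class of graph games is specified by an *objective*, such as reachability or parity, and by a rule that says who moves. In *bidding games* [LLPU96, LLPSU99], the rule is an auction. The players submit sealed bids out of their budgets, and the higher bidder pays the opponent and chooses the next vertex. The basic question is how large a budget a player needs in order to win. This amount is the *threshold budget*.

**Continuous-bidding games.** When bids are real numbers, the threshold of a vertex is the average of the smallest and largest thresholds among its neighbors. This *average property* underlies the solution of reachability games [LLPSU99], to which parity games reduce [AHC19].

**Discrete-bidding games.** Develin and Payne [DP10] restricted the bids to integers, with a total budget of $k$, and resolved ties by an *advantage* that changes hands when it is used. When $k$ is written in binary, such a game has exponentially many configurations.

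**Previous results.** A discrete average property for reachability games appears in [DP10]. Determinacy of parity discrete-bidding games was proved in [AAH21] by passing from local to global determinacy. This method was generalized in [BBR21], where it also yields memoryless strategies.

Membership in NP and coNP is due to Avni and Sadhukhan [AS25]. Their proof has three stages. First, they solve frugal-reachability games and extract explicit bids from any function with the average property. Second, they extend the average property to parity games by a nested fixed-point algorithm. Third, they verify a guess of the thresholds by solving two turn-based parity games built from the explicit bids. Completeness of this test requires analyzing every way in which a winning strategy can deviate from those bids. Their later work on mean-payoff and energy objectives [AS26] also goes through the average property, and the recent account in [AM26] describes that property as the route to succinct strategies and to the complexity bound.

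**Our results.** We reprove the theorem of [AS25] in full generality (Theorem 12). The main observation is that the bids need not be computed, because they can be guessed. For each vertex and each holder of the advantage, we guess the least winning budget and the action that a memoryless winning strategy takes there. Completeness is then immediate, since the certificate is a fragment of a winning strategy. This removes the first two stages above, as well as the analysis of deviations.

To be self-contained, we also give short proofs of memoryless determinacy and of the existence of thresholds (Section 3). The average property, which we never use, follows in a few lines (Section 4.3).

Several ingredients are borrowed. Keeping two budgets per vertex, and arguing that *spare change* can grow only finitely often, are ideas from the soundness proof of [AS25]. Strategies that ignore spare change are called *budget agnostic* in [AS26]. Playing as if one had the least sufficient resource is a standard device in energy games, e.g., [BFLMS08]. Our determinacy proof applies Vickrey's equivalence between first-price and Dutch auctions [Vic61]. In a related spirit, ascending auctions are used in [MKT18] to construct equilibria of bidding games on trees.

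## 2 Preliminaries

### 2.1 Turn-based games

A *turn-based parity game* is a finite directed graph in which every position has a successor, an owner, and a *parity index* in $\mathbb N$. The owner of the current position chooses the next one. Player 1 wins an infinite play iff the highest index that occurs infinitely often is odd. A strategy is *memoryless* if it depends only on the current position.

**Theorem 1** ([EJ91], see also [Zie98]). *The positions of a turn-based parity game can be partitioned into $U_1$ and $U_2$ so that, for $i\in\{1,2\}$, Player $i$ has a single memoryless strategy that wins from every position in $U_i$.*

### 2.2 Bidding games

We use the semantics of [AS25]. The players share $k$ coins, and one of them holds the advantage. A budget of $m$ coins with the advantage is written $m^*$. The holder of the advantage may attach it to a bid, and it is then paid along with the bid if the bid wins. Bids and budgets are ordered by $0<0^*<1<1^*<\cdots$. Equal bids can occur only if the holder does not attach the advantage, and then the holder loses the bidding.

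It is convenient to encode $m$ as $2m$ and $m^*$ as $2m+1$, and we do so from now on. Let $K=2k+1$. The rules become the following.

- The two budgets are non-negative integers that sum to $K$. The player whose budget is odd holds the advantage.
- A bid $b$ is *legal* for a player with budget $x$ if $0\le b\le x$, and $b$ is even in case $x$ is even.
- The larger bid *beats* the smaller one. Among equal bids, that of the player with the even budget beats the other. The winner pays the winning bid to the loser.

The game is played on a directed graph $\langle V,E\rangle$ with a set $S\subseteq V$ of *sinks*. Every $v\notin S$ has a non-empty set $N(v)$ of out-neighbors. A *configuration* $\langle v,x\rangle$, where $0\le x\le K$, consists of the location of the token and Player 1's budget. If $v\in S$, the play ends. Otherwise, each player chooses, simultaneously, an *action* $\langle b,u\rangle$ that consists of a legal bid and a vertex $u\in N(v)$. The token moves to the vertex chosen by the winner of the bidding.

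An *outcome* of an action is a configuration that results from it under some action of the opponent.

**Observation 2.**

1. *The outcomes of Player 1's action $\langle b,u\rangle$ at $\langle v,x\rangle$ are $\langle u,x-b\rangle$ and all $\langle w,x+b'\rangle$, where $w\in N(v)$ and $b'$ is a legal Player 2 bid that beats $b$.*
2. *If a player with budget $x$ bids $b\equiv x \pmod 2$, then $b$ beats every legal opposing bid $b'\le b$.*

*Proof.* For (1), we only need to check that $\langle u,x-b\rangle$ can occur. It results from the reply $\langle 0,u\rangle$, because this reply can win the bidding only when $b=0$. For (2), only one player may place an odd bid. So if $b'=b$, then $b$ is even, hence $x$ is even and $b$ wins the tie. ∎

### 2.3 Objectives and threshold budgets

A *frugal-parity* game is $\mathcal G=\langle V,E,k,p,S,\mathrm{fr}\rangle$, where $p:V\setminus S\to\mathbb N$ assigns parity indices and $\mathrm{fr}:S\to\{0,\dots,K+1\}$ assigns target budgets. All numbers are written in binary. Player 1 wins a play that ends in $\langle s,x\rangle$ iff $x\ge \mathrm{fr}(s)$. He wins an infinite play iff the highest index that occurs infinitely often is odd. Player 2 wins all other plays. Reachability, safety, and parity games are special cases.

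A *strategy* maps histories to actions, and it is *memoryless* if it depends only on the current configuration. It *wins from* a configuration $c$ if its owner wins every play from $c$ that is consistent with it. At most one player can have a winning strategy from $c$.

**Definition 3** (Threshold budgets). A number $\mathrm{Th}(v)\in\{0,\dots,K+1\}$ is the *threshold budget* of $v$ if Player 1 wins from $\langle v,x\rangle$ whenever $x\ge \mathrm{Th}(v)$, and Player 2 wins from $\langle v,x\rangle$ whenever $x<\mathrm{Th}(v)$.

The roles of the players are symmetric. The *flipped game* $\mathcal G'$ has indices $p+1$ and target budgets $K+1-\mathrm{fr}$. Player 2 wins from $\langle v,x\rangle$ in $\mathcal G$ iff Player 1 wins from $\langle v,K-x\rangle$ in $\mathcal G'$.

## 3 Existence of Threshold Budgets

Fix a frugal-parity game $\mathcal G$. We show that it is determined with memoryless strategies, and then that the winner is monotone in the budget.

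### 3.1 From sealed bids to Dutch auctions

Intuitively, an auctioneer calls out the possible bids from the top down, until a player accepts one. A sealed bid is just a decision about when to accept, so a bidding game is a turn-based game in disguise. This turn-based game is exponentially large, but it appears only in the analysis.

**Lemma 4.** *The configurations can be partitioned into $W_1$ and $W_2$ so that, for $i\in\{1,2\}$, Player $i$ has a memoryless strategy $f_i$ that wins from every configuration in $W_i$. A play that starts in $W_i$ and is consistent with $f_i$ stays in $W_i$.*

*Proof.* We construct a turn-based parity game $\mathcal D$. For a configuration $c=\langle v,x\rangle$ with $v\notin S$, list the legal bids of both players in decreasing order, each labeled with its owner. Among equal bids, put the winner of the tie first. Thus, of two opposing bids, the earlier one beats the later one.

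The game $\mathcal D$ has a position $\langle c,\beta\rangle$ for each entry $\beta$ of the list. It has index $p(v)$ and belongs to the owner of $\beta$, who has the following options.

- *Accept*: pay the bid and move the token to a vertex of $N(v)$. The play continues at the first position of the resulting configuration.
- *Decline*: proceed to the next entry of the list. A bid of $0$ cannot be declined.

A sink configuration has a single position with a self-loop. Its index is $1$ if Player 1 wins there, and $0$ otherwise.

Let $U_i$ and $\sigma_i$ be the regions and strategies given by Theorem 1. Let $W_i$ consist of the configurations whose first position is in $U_i$. Define $f_i(c)$ to be the first of Player $i$'s bids in the list of $c$ that $\sigma_i$ accepts, together with the vertex that $\sigma_i$ then chooses. Such a bid exists since $0$ cannot be declined.

Suppose that the opponent answers $f_i(c)$ with $\langle b,u\rangle$. In $\mathcal D$, let the opponent decline their own bids above $b$, and accept $b$ with the move to $u$. Against $\sigma_i$, the auction stops at the earlier of the two chosen bids, so it leads to the same configuration as in $\mathcal G$. Hence every play consistent with $f_i$ gives a play of $\mathcal D$ that is consistent with $\sigma_i$ and passes through the same configurations. Each auction is finite, so the two plays have the same winner. Thus $f_i$ wins from $W_i$.

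Finally, deleting a finite prefix of a play does not change its winner. So $f_i$ also wins from every configuration on a play from $W_i$ that is consistent with it, and such a configuration must be in $W_i$. ∎

### 3.2 A larger budget does not hurt

Intuitively, if Player 1 could win with some budget and lose with a larger one, we could run the two winning strategies against each other. The gap between the budgets pays for rounding a bid.

**Theorem 5.** *Every vertex has a threshold budget.*

*Proof.* By Lemma 4, it suffices to rule out $\langle v,x\rangle\in W_1$ and $\langle v,y\rangle\in W_2$ with $x\le y$. Given such a pair, we build a play $\pi_1$ from $\langle v,x\rangle$ consistent with $f_1$ and a play $\pi_2$ from $\langle v,y\rangle$ consistent with $f_2$. The plays will visit the same vertices, and Player 1's budget in $\pi_1$ will never exceed his budget in $\pi_2$. Since he wins $\pi_1$, he then wins $\pi_2$ too, which is a contradiction.

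We describe one step, again writing $\langle v,x\rangle\in W_1$ and $\langle v,y\rangle\in W_2$ for the current configurations, where $v\notin S$ and $x\le y$. Since $W_1$ and $W_2$ are disjoint, $x+1\le y$. Let $f_1(\langle v,x\rangle)=\langle b_1,u_1\rangle$ and $f_2(\langle v,y\rangle)=\langle b_2,u_2\rangle$. Flipping the game exchanges the two plays and replaces $x<y$ by $K-y<K-x$, so we may assume that $b_1\ge b_2$.

Extend $\pi_1$ by the outcome $\langle u_1,x-b_1\rangle$. In $\pi_2$, let Player 1 play $\langle b,u_1\rangle$, where $b\in\{b_1,b_1+1\}$ and $b\equiv y\pmod 2$. This bid is legal since $b\le x+1\le y$, and it beats $b_2$ by Observation 2(2). Thus $\pi_2$ proceeds to $\langle u_1,y-b\rangle$, and $y-b\ge (x+1)-(b_1+1)=x-b_1$, as required. ∎

## 4 Finding Threshold Budgets is in NP and coNP

We consider the decision problem posed in [AS25].

**Problem 6** (Finding threshold budgets). The input is a frugal-parity game $\mathcal G$, a vertex $v$, and $\ell\in\{0,\dots,K\}$. The question is whether $\mathrm{Th}(v)\ge\ell$.

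### 4.1 From winning strategies to certificates

Intuitively, a certificate names one budget and one action for each vertex and each holder of the advantage. When Player 1 has more than the named budget, he sets the surplus aside and takes the same action.

Formally, the *type* of a configuration $\langle v,x\rangle$ is $\langle v,\,x \bmod 2\rangle$. Let $M$ be a set that contains at most one configuration of each type, so $|M|\le 2|V|$. We say that $M$ *covers* a configuration $\langle v,y\rangle$ if it contains a configuration $\langle v,x\rangle$ of the same type with $x\le y$. We then call $\langle v,x\rangle$ the *base* of $\langle v,y\rangle$, and the even number $y-x$ its *spare change*.

**Definition 7** (Certificate). Consider a set $M$ as above and a Player 1 action $a(c)$ at every non-sink $c\in M$. Let $H$ be the graph on the non-sink members of $M$ that has an edge $c\to c'$ iff $c'$ is an outcome of $a(c)$ at $c$. The pair $\langle M,a\rangle$ is a *certificate* if:

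- **(C1)** every $\langle s,x\rangle\in M$ with $s\in S$ has $x\ge\mathrm{fr}(s)$;
- **(C2)** for every non-sink $c\in M$, all outcomes of $a(c)$ at $c$ are covered by $M$;
- **(C3)** the highest parity index on every cycle of $H$ is odd.

Note that an outcome with positive spare change contributes no edge to $H$.

**Example 8.** Let $V=\{v,t\}$, where $t$ is a sink with $\mathrm{fr}(t)=0$, $N(v)=\{v,t\}$, and $p(v)=0$. So Player 1 needs to reach $t$. Take $M=V\times\{0,1\}$, with $a(\langle v,0\rangle)=\langle 0,t\rangle$ and $a(\langle v,1\rangle)=\langle 1,t\rangle$. The only edge of $H$ is $\langle v,0\rangle\to\langle v,1\rangle$, and $\langle M,a\rangle$ is a certificate for every $k$. Player 2 can hold the token at $v$ while Player 1's budget runs through $0,1,3,5,\dots,K$, but she cannot do so forever. If Player 1 bids $0$ at $\langle v,1\rangle$ instead, she wins the tie for free. Then $H$ has a self-loop that violates (C3).

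### 4.2 Correctness

We prove soundness, then completeness, and then that certificates can be checked efficiently.

**Lemma 9.** *If $\langle M,a\rangle$ is a certificate, then Player 1 wins from every configuration that $M$ covers.*

*Proof.* At a covered configuration with base $c$, Player 1 plays $a(c)$.

Consider a turn at $\langle v,x+r\rangle$, with base $c=\langle v,x\rangle$ and spare change $r$. Since $r$ is even and non-negative, $a(c)$ is legal at $\langle v,x+r\rangle$, and Player 2's reply is also legal at $c$. In both configurations, this pair of actions has the same winner and the same payment. So if the play proceeds to $\langle w,y\rangle$, then $\langle w,y-r\rangle$ is an outcome of $a(c)$ at $c$.

By (C2), this outcome has a base $c'=\langle w,z\rangle$ with $z\le y-r$. Hence $\langle w,y\rangle$ is covered, with base $c'$ and spare change $y-z\ge r$. If equality holds, then $c'$ is itself an outcome of $a(c)$ at $c$.

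Thus the play visits only covered configurations. If it ends in a sink, Player 1 wins by (C1). Otherwise, the spare change never decreases and is at most $K$, so it is eventually constant. From then on, the bases form an infinite path in $H$. The members of $M$ that this path visits infinitely often lie on a common cycle (not necessarily simple) that contains no other member. By (C3), their highest index is odd, and Player 1 wins. ∎

**Lemma 10.** *There is a certificate that covers every configuration in $W_1$.*

*Proof.* For every type that occurs in $W_1$, put in $M$ the configuration of $W_1$ of that type with the least budget. Then $M\subseteq W_1$, and $M$ covers $W_1$. Let $a$ be the restriction of $f_1$ to $M$.

Condition (C1) holds since $M\subseteq W_1$. Condition (C2) holds since the outcomes of $f_1$ stay in $W_1$. A cycle of $H$, repeated forever, is a play from $W_1$ that is consistent with $f_1$. Player 1 wins this play, so (C3) holds. ∎

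**Lemma 11.** *A pair $\langle M,a\rangle$ has polynomial size, and one can decide in polynomial time whether it is a certificate.*

*Proof.* The pair consists of at most $2|V|$ configurations and as many actions. The restriction on types, the legality of the actions, and (C1) are checked directly.

For (C2), let $c=\langle v,x\rangle$ and $a(c)=\langle b,u\rangle$, and recall the outcomes listed in Observation 2(1). If $b'>b+2$ is a legal Player 2 bid, then $b'-2$ is also legal and beats $b$. Moreover, if $\langle w,x+b'-2\rangle$ is covered, then so is $\langle w,x+b'\rangle$. It therefore suffices to check $\langle u,x-b\rangle$ and the outcomes with $b'\in\{b,b+1,b+2\}$.

For (C3), construct $H$ by testing each pair of members of $M$ against Observation 2(1). Then, for every vertex $c$ of $H$ with an even index $d$, check that $c$ lies on no cycle of the subgraph induced by the vertices of index at most $d$. ∎

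We can now derive the theorem of Avni and Sadhukhan.

**Theorem 12.** *For frugal-parity discrete-bidding games with budgets written in binary, Problem 6 is in NP and in coNP.*

*Proof.* By Lemmas 9 and 10, Player 1 wins from a configuration iff some certificate covers it. By Lemma 11, deciding whether he wins is in NP. Applying this to the flipped game, deciding whether Player 2 wins is in NP too.

If $\ell=0$, the answer to Problem 6 is yes. Otherwise, by Theorem 5, the answer is yes iff Player 2 wins from $\langle v,\ell-1\rangle$, and it is no iff Player 1 wins from $\langle v,\ell-1\rangle$. Both answers thus have witnesses that can be checked in polynomial time. ∎

**Remark 13.** Lemmas 9 and 10 also recover the succinct strategies of [AS25]. Player 1 wins from all of $W_1$ using a table of at most $2|V|$ actions, indexed by the current vertex and the holder of the advantage. The same holds for Player 2.

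### 4.3 The average property

The proof of Theorem 12 is complete. We add that the structural result of [AS25] also follows directly from Theorem 5. In our encoding, the cases of the discrete average property merge into one formula.

**Corollary 14.** *Let $v\notin S$, and let $t^-$ and $t^+$ be the least and greatest thresholds in $N(v)$. Then*
$$\mathrm{Th}(v)=\lceil t^-/2\rceil+\lfloor t^+/2\rfloor .$$

*Proof.* Denote the right-hand side by $t$. We first show that $\mathrm{Th}(v)\le t$. We may assume $t\le K$, and it suffices to find an action at $\langle v,t\rangle$ all of whose outcomes are in $W_1$. Let $b=\lfloor t^+/2\rfloor-\lceil t^-/2\rceil$.

If $b<0$, then $t^-=t^+=t$, and any action that bids $0$ will do. Otherwise, $b$ is legal, because $b\le t$ and $b\equiv t\pmod 2$. Player 1 bids $b$ and chooses a neighbor with threshold $t^-$. If he wins the bidding, he is left with $t-b=2\lceil t^-/2\rceil\ge t^-$. If he loses it, then by Observation 2(2) his budget becomes at least $t+b+1=2\lfloor t^+/2\rfloor+1\ge t^+$.

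The thresholds of the flipped game are $K+1-\mathrm{Th}$. Since $K+1$ is even, the same inequality in that game reads
$$K+1-\mathrm{Th}(v)\le\Big\lceil \tfrac{K+1-t^+}{2}\Big\rceil+\Big\lfloor \tfrac{K+1-t^-}{2}\Big\rfloor=K+1-t .$$
Hence $\mathrm{Th}(v)\ge t$. ∎

## 5 Discussion

The NP and coNP bound rests on three features of discrete-bidding games. A first-price auction can be played in turns, which gives memoryless strategies. Transferring coins from the opponent to a player preserves that player's actions and gives the opponent no new ones, so one action per type suffices. Finally, the total budget is finite, so spare change cannot grow forever. The bound does not depend on the arithmetic of the thresholds.

This may be useful for bidding mechanisms in which no analogue of the average property is known. Our proof says nothing about how to find a certificate efficiently, and we do not address the deterministic complexity of Problem 6.
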